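\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\cmp}{cmp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Order-Preserving Matching in Constant Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An order-preserving occurrence of a pattern is a fragment of the text whose characters are in the same relative order
as those of the pattern. We show that a deterministic CRCW PRAM can find all such occurrences in a text of length $n$
in $\Oh(1)$ time and $\Oh(n)$ work, after preprocessing the pattern of length $m$ in $\Oh(\log m)$ time and
$\Oh(m\log m)$ work. The best previous search, by Jargalsaikhan et al.\ [Acta Informatica 2024], takes $\Oh(\log^{2}m)$
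time and $\Oh(n\log^{2}m)$ work after preprocessing of the same cost. Our search is optimal in both time and work, and
the preprocessing is optimal in the comparison model. We also obtain a search with $\Oh(\log m)$ time and $\Oh(n)$ work
for every substring consistent equivalence relation given by a constant-time monotone encoding, which includes
parameterized and Cartesian tree matching. Here too, the previous bounds were $\Oh(\log^{2}m)$ time and
$\Oh(n\log^{2}m)$ work.
\end{abstract}

\section{Introduction}
The basic problem of stringology is to find all occurrences of a pattern $P$ of length $m$ in a text $T$ of length
$n\geq m$. Its parallel complexity is well understood. Galil~\cite{Galil85}, for fixed alphabets, and
Vishkin~\cite{Vishkin85}, for general ones, designed CRCW PRAM algorithms with logarithmic time and linear work, where
work is the total number of operations. Breslauer and Galil reduced the time to $\Oh(\log\log m)$~\cite{BG90} and proved a
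matching lower bound~\cite{BG92}. The lower bound does not apply once the pattern has been preprocessed. In that setting,
Vishkin~\cite{Vishkin91} achieved iterated logarithmic time, and Galil~\cite{Galil95} achieved constant time, both with
linear work. Finally, Crochemore et al.~\cite{CGGPR} combined a constant-time search with optimal preprocessing.

For numerical data, the shape of a fragment often matters more than its values. This is captured by order-preserving
matching, introduced by Kubica et al.~\cite{Kubica} and Kim et al.~\cite{Kim}, in which two strings match when their
characters are in the same relative order. Sequentially, the problem can be solved in $\Oh(n+m\log m)$ time. Related
notions are parameterized matching~\cite{Baker}, which allows renaming the characters, and Cartesian tree
matching~\cite{Park}. All three are substring consistent equivalence relations (SCERs)~\cite{Matsuoka}: matching strings
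have the same length, and their corresponding fragments match as well.

Much less is known about these problems in the parallel setting. The first parallel algorithm for order-preserving
matching, by Jargalsaikhan et al.~\cite{J20}, takes $\Oh(\log^{3}m)$ time and $\Oh(n\log^{3}m)$ work. This was later
improved~\cite{J24} to a search in $\Oh(\log^{2}m)$ time and $\Oh(n\log^{2}m)$ work, after preprocessing in $\Oh(\log m)$
time and $\Oh(m\log m)$ work. For any SCER given by a suitable encoding that can be evaluated in constant time, the revised
version of~\cite{J22} provides a search with the same bounds, after preprocessing in $\Oh(\log^{2}m)$ time and
$\Oh(m\log^{2}m)$ work. These results leave open whether an order-preserving search can be done with linear work in
polylogarithmic time, let alone in constant time.

The main obstacle is that the algorithms for exact matching rely on the periodicity lemma, which fails for
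order-isomorphism~\cite{Frid,Matsuoka}. For example, the string $4,1,7,2,8,3,9,5,10,6$ has length $4+6$, and it matches
itself when moved by $4$ or by $6$ positions, but not when moved by $2$. Consequently, nearby occurrences need not form an
arithmetic progression. A second obstacle is that with linear work we cannot afford to sort the text.

\subparagraph*{Our results.}
We show that Galil's theorem holds for order-preserving matching. The characters come from an arbitrary ordered set, may
repeat, and are accessed only by comparisons. All our algorithms are deterministic and run on the CRCW PRAM.

\begin{theorem}
\label{thm:main}
A pattern of length $m$ can be preprocessed in $\Oh(\log m)$ time and $\Oh(m\log m)$ work, so that all its
order-preserving occurrences in any text of length $n$ can be found in $\Oh(1)$ time and $\Oh(n)$ work.
\end{theorem}

The total work is thus equal to the sequential running time. In Section~\ref{sec:lower} we observe that, in the comparison
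model, the work of the preprocessing cannot be reduced, and its time cannot be reduced without increasing the work.
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:candidates} and~\ref{sec:verify}.

Next, we obtain a linear-work search in the general model of~\cite{J22}, which is recalled in Section~\ref{sec:scer}. As in
that paper, the cost of encoding the strings is accounted for separately.

\begin{theorem}
\label{thm:scer}
Consider an SCER with a monotone encoding that can be evaluated on any fragment of the pattern or the text in constant time.
A pattern of length $m$ can be preprocessed in $\Oh(\log^{2}m)$ time and $\Oh(m\log m)$ work, so that all its occurrences
in any text of length $n$ can be found in $\Oh(\log m)$ time and $\Oh(n)$ work.
\end{theorem}

\subparagraph*{High-level description of the techniques.}
Comparing every character of a string with the one $v$ positions later gives an ordinary string, which we call a diagonal.
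The diagonal with $v=1$ was used as a filter by Chhabra and Tarhio~\cite{CT}. The periodicity lemma does hold for each
diagonal, but there are $m$ of them. We select $\Oh(\log m)$ diagonals of the pattern, each of which forces nearby
occurrences to be congruent modulo a larger number than the previous one. The moduli grow geometrically up to some $g$.
Every selected diagonal except the last is tested only on short samples of the text, so the total work is linear. The
surviving positions, called candidates, have density $\Oh(1/g)$, and the closer two of them are, the stronger the congruence
they satisfy. See Section~\ref{sec:candidates}.

To verify a candidate, it is enough to compare the pairs of positions that are adjacent in the sorted order of the pattern.
Apart from a few that we check directly, these pairs form $\Oh(g)$ arithmetic progressions with difference $g$, called
chains. We group the chains by length, using exponentially growing ranges. We then show that all candidates in an interval
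of length proportional to that of a chain can share its comparisons, even if they differ modulo $g$. Each chain costs
$\Oh(n/g)$ regardless of its group, so summing over the groups does not lose a logarithmic factor. Gawrychowski, Ghazawi,
and Landau~\cite{GGL} used this kind of accounting to count order-preserving squares: they combined exponentially growing
groups with the structure imposed by an order-preserving border, and charged all groups to the alphabet. Here the groups
are charged to the chains. See Section~\ref{sec:verify}.

For a general SCER, we strengthen the filter so that any two candidates agree on their overlap. This is the consistency
condition of Amir, Benson, and Farach~\cite{ABF}, also used in~\cite{J22}. Verification then amounts to computing prefix
maxima of numbers that are available only through threshold queries. See Section~\ref{sec:scer}.

\section{Preliminaries}
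Positions in a string $S$ are numbered from $0$. We write $S[i..j]=S[i..j+1)$ for the fragment from position $i$ to
position $j$, which is empty when $j<i$. An integer $p\geq 1$ is a \emph{period} of $S$ if $S[i]=S[i+p]$ whenever both sides
are defined. We use the periodicity lemma in the following form.

\begin{proposition}
\label{prop:fw}
If $q$ is a period of $S$, and $p$ is a period of a prefix of $S$ of length at least $p+q$, then $\gcd(p,q)$ is a period
of $S$.
\end{proposition}
\begin{proof}
By the theorem of Fine and Wilf~\cite{FW}, the prefix has period $\gcd(p,q)$. Hence $S[0..q)$ is a power of a string of
length $\gcd(p,q)$.
\end{proof}

Let $\cmp_{S}(a,b)\in\{<,=,>\}$ be the result of comparing $S[a]$ with $S[b]$. Strings $X$ and $Y$ of equal length are
\emph{order-isomorphic}, written $X\approx Y$, if $\cmp_{X}(a,b)=\cmp_{Y}(a,b)$ for all $a,b$. A \emph{start} is an integer
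$s\in[0,n-m]$, and it is an \emph{occurrence} if $T[s..s+m)\approx P$. The output consists of one bit for every start.

An integer $d\geq 1$ is a \emph{shift} of $S$ if $S[0..|S|-d)\approx S[d..|S|)$. Shifts are called border-based periods
in~\cite{Matsuoka}. For $0\leq v<|S|$, the \emph{diagonal} $D_{v}(S)$ is the string of length $|S|-v$ with
$D_{v}(S)[i]=\cmp_{S}(i,i+v)$. Diagonals are always matched exactly. The following is immediate from the definitions.

\begin{proposition}
\label{prop:diag}
A start $s$ is an occurrence if and only if $D_{v}(P)$ occurs at position $s$ of $D_{v}(T)$ for every $v<m$. An integer $d$
is a shift of $S$ if and only if it is a period of every diagonal of $S$.
\end{proposition}

In particular, every multiple of a shift $d$ of $S$ is a shift of every fragment of $S$. Moreover, translating two positions
within $S$ by a multiple of $d$ does not change the result of comparing them.

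We order the positions of $S$ by setting $a\prec b$ when $S[a]<S[b]$, or $S[a]=S[b]$ and $a<b$. An \emph{arc} of $S$ is a
pair $(a,b)$ such that $b$ is the immediate successor of $a$ in this order. For a pair $e=(a,b)$, we write $e+x=(a+x,b+x)$.
The comparisons along the arcs determine all the others by transitivity, which gives the following.

\begin{proposition}
\label{prop:arcs}
If $|X|=|S|$, then $X\approx S$ if and only if $\cmp_{X}(e)=\cmp_{S}(e)$ for every arc $e$ of $S$.
\end{proposition}

Like~\cite{J20,J22,J24}, we use the priority CRCW PRAM, with unit-cost arithmetic on $\Oh(\log n)$-bit integers. We can sort
$k$ elements in $\Oh(\log k)$ time and $\Oh(k\log k)$ work~\cite{Cole}. Prefix sums, prefix maxima, and all nearest smaller
values~\cite{BSV} take $\Oh(\log k)$ time and $\Oh(k)$ work. The first or last $1$ among $k$ bits can be found in $\Oh(1)$
time and $\Oh(k)$ work~\cite{FRW}. Exact matching is used as a black box.

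\begin{theorem}[\cite{CGGPR}, see also \cite{BG90,Galil95}]
\label{thm:exact}
Using only equality tests on the characters, a string of length $k$ can be deterministically preprocessed in
$\Oh(\log\log k)$ time and $\Oh(k)$ work, so that its exact occurrences in any string of length $\ell$ can be found in
$\Oh(1)$ time and $\Oh(\ell)$ work.
\end{theorem}

We cut the text into $\Oh(n/m)$ overlapping pieces with at most $m$ starts each, and process them in parallel. From now on
we thus assume that $n<2m$ and aim for a search with $\Oh(m)$ work. For a power of two $\beta$, a \emph{$\beta$-block} is a
nonempty set consisting of all starts in $[x,x+\beta)$, where $x$ is a multiple of $\beta$. Every $\beta$-block is contained
in a $2\beta$-block, and for $\beta\leq m$ there are $\Oh(m/\beta)$ of them.

\section{Lower Bound}
\label{sec:lower}
In the parallel comparison model, an algorithm proceeds in rounds, each consisting of a set of comparisons between
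characters, and all other computation is free. Alon, Azar, and Vishkin~\cite{AAV} proved that deterministically sorting $m$
elements in $k\leq\log m$ rounds requires $\Omega(km^{1+1/k})$ comparisons. A standard adversary argument transfers this to
our problem.

\begin{theorem}
\label{thm:lower}
For $n=m$, every deterministic comparison-based algorithm for order-preserving matching makes $\Omega(m\log m)$ comparisons
in the worst case. If it makes $\Oh(m\log m)$ comparisons, then it needs $\Omega(\log m)$ rounds.
\end{theorem}
\begin{proof}
Let $P$ consist of $m$ distinct elements that we wish to sort. We simulate the algorithm on $P$ and a text $T\approx P$ whose
characters are all larger than those of $P$. Each comparison is answered with at most one comparison in $P$.

Suppose that the algorithm never compares some two characters of $P$ that are adjacent in sorted order. Exchanging them in
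$P$, but not in $T$, changes the correct output without changing the result of any comparison. This is impossible, so the
simulation sorts $P$, and the first claim follows. With $k=\varepsilon\log m$ rounds, where $\varepsilon\leq 1$, the number
of comparisons is $\Omega(\varepsilon 2^{1/\varepsilon}m\log m)$. This is $\Oh(m\log m)$ only if $\varepsilon=\Omega(1)$.
\end{proof}

If the search takes constant time and linear work, then both costs must be paid by the preprocessing.

\section{Generating Candidates}
\label{sec:candidates}
In this section we compute a sparse and structured superset of the occurrences. We first select the diagonals that will be
used as filters.

\begin{definition}
\label{def:ladder}
A \emph{ladder} consists of integers $1=g_{0},g_{1},\ldots,g_{H}$, integers
$m\geq\lambda_{0}\geq\ldots\geq\lambda_{H}\geq 0$, and a diagonal $K_{h}=D_{v_{h}}(P)$ for every $h$ with $\lambda_{h}>0$,
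such that:
\begin{enumerate}[label=(L\arabic*)]
\item $g_{h}$ is a shift of $P[0..m-\lambda_{h})$;
\item if $\lambda_{h}>0$, then $|K_{h}|\geq\lambda_{h}$ and $g_{h}$ is not a period of $K_{h}$;
\item if $h<H$, then $g_{h+1}\leq\lambda_{h}/4$, and $g_{h+1}$ is the smallest multiple of $g_{h}$ that is a period of
$K_{h}$;
\item if $\lambda_{H}>0$, then no multiple of $g_{H}$ that is at most $\lambda_{H}/4$ is a period of $K_{H}$.
\end{enumerate}
\end{definition}

By (L2) and (L3), $g_{h+1}\geq 2g_{h}$. Hence $H\leq\log g_{H}\leq\log m$ and $\sum_{h}g_{h}<2g_{H}$.

\begin{lemma}
\label{lem:ladder}
A ladder can be constructed in $\Oh(\log m)$ time and $\Oh(m\log m)$ work.
\end{lemma}
\begin{proof}
The \emph{neighbors} of a position $u$ of $P$ are its $\prec$-predecessor and its $\prec$-successor among the positions in
$[0,u)$, if they exist. We find all neighbors by sorting the positions and computing nearest smaller values in the resulting
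array. As in~\cite{Kubica,Kim}, if $X[0..u)\approx P[0..u)$, then $X[0..u]\approx P[0..u]$ holds exactly when
$\cmp_{X}(y,u)=\cmp_{P}(y,u)$ for each neighbor $y$ of $u$, as the other comparisons follow by transitivity. Starting from
$g_{0}=1$, we alternate two steps.

\emph{Step A: finding $\lambda_{h}$ and $v_{h}$.}
Let $d=g_{h}$. We look for the smallest $t\in[d,m)$ such that $u=t-d$ has a neighbor $y$ with
$\cmp_{P}(y,u)\neq\cmp_{P}(y+d,t)$. This takes $\Oh(1)$ time and $\Oh(m)$ work. If there is no such $t$, then $d$ is a shift
of $P$, and we finish with $\lambda_{h}=0$ and $H=h$. Otherwise, $P[0..t)$ is the longest prefix with shift $d$, and we set
$\lambda_{h}=m-t$ and $v_{h}=u-y$. Then $K_{h}[y]\neq K_{h}[y+d]$ and $|K_{h}|=m-v_{h}\geq\lambda_{h}$, so (L1) and (L2)
hold. The values $\lambda_{h}$ do not increase, because a multiple of a shift is a shift.

\emph{Step B: finding $g_{h+1}$.}
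Let $R_{\max}=\lfloor\lambda_{h}/(4d)\rfloor$, and let $r^{*}$ be the smallest positive integer such that $r^{*}d$ is a
period of $K_{h}$. If $r^{*}\leq R_{\max}$, we must set $g_{h+1}=r^{*}d$, and otherwise we must finish with $H=h$. We may
assume that $R_{\max}\geq 1$.

We try $R=\min(2^{2^{i}},R_{\max})$ for $i=0,1,\ldots$, until a trial succeeds or $R_{\max}$ has been tried. In a trial, we
view $K_{h}[0..2Rd)$ as a string of $2R$ metacharacters of length $d$. Two metacharacters can be tested for equality in
$\Oh(1)$ time and $\Oh(d)$ work. Using Theorem~\ref{thm:exact}, we find the smallest $r\in[1,R]$ such that the first $R$
metacharacters also occur at offset $r$. The trial succeeds if $r$ exists and $rd$ is a period of the whole $K_{h}$, which
we check directly.

If $R<r^{*}$, the trial clearly fails. If $R\geq r^{*}$, then $r$ exists and $r\leq r^{*}$. The prefix of $K_{h}$ of length
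$(R+r)d\geq r^{*}d+rd$ has period $rd$, so by Proposition~\ref{prop:fw}, $\gcd(r,r^{*})d$ is a period of $K_{h}$. Thus
$r=r^{*}$ and the trial succeeds.

Trial $i$ takes $\Oh(i+1)$ time and $\Oh(m)$ work. The last trial has $2^{i}=\Oh(L_{h})$, where
$L_{h}=1+\log\min(r^{*},R_{\max})$. Hence Step B takes $\Oh(L_{h})$ time and $\Oh(mL_{h})$ work. For $h<H$ we have
$L_{h}=1+\log(g_{h+1}/g_{h})$, and for $h=H$ the step, if executed, has $L_{h}\leq 1+\log m$. These values add up to
$\Oh(\log m)$.
\end{proof}

We fix a ladder, write $g=g_{H}$, and let $B$ be the largest power of two not exceeding $\max(g,\lambda_{H}/4)$. Then
\begin{equation}
\label{eq:B}
B\leq m,\qquad g<2B,\qquad \lambda_{H}<8B .
\end{equation}
Searching for every $K_{h}$ in the whole text would cost $\Theta(Hm)$ work. For $h<H$, we will instead only test how the
period of $K_{h}$ is aligned at a few places of the text. Let $U_{h}=K_{h}[0..2g_{h+1})$.

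\begin{definition}
For $h<H$, an integer $s$ \emph{passes level $h$ at $y$} if $U_{h}$ occurs in $D_{v_{h}}(T)$ at the unique position
$z\in[y,y+g_{h+1})$ with $z\equiv s\pmod{g_{h+1}}$.
\end{definition}

For fixed $h$ and $y$, this depends only on $s\bmod g_{h+1}$. We call the list of answers for all residues the \emph{table}
of $(h,y)$. We preprocess all strings $U_{h}$, and $K_{H}$ if it is defined, with Theorem~\ref{thm:exact}. Their total length
is $\Oh(m)$. A table can then be computed in $\Oh(1)$ time and $\Oh(g_{h+1})$ work, by searching for $U_{h}$ in a fragment
of length at most $3g_{h+1}$.

\begin{proposition}
\label{prop:phase}
Let $h<H$.
\begin{enumerate}[(a)]
\item If $s$ is an occurrence and $s\leq y\leq s+\lambda_{h}-3g_{h+1}$, then $s$ passes level $h$ at $y$.
\item If $s\equiv s'\pmod{g_{h}}$ and both pass level $h$ at the same $y$, then $s\equiv s'\pmod{g_{h+1}}$.
\end{enumerate}
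\end{proposition}
\begin{proof}
For (a), $K_{h}$ occurs at position $s$ of $D_{v_{h}}(T)$. The difference $z-s$ is a nonnegative multiple of the period
$g_{h+1}$, and $z+2g_{h+1}\leq s+\lambda_{h}\leq s+|K_{h}|$. Hence $U_{h}$ occurs at $z$.

For (b), suppose that the corresponding positions $z$ and $z'$ differ. Then $p=|z-z'|$ is a multiple of $g_{h}$, is smaller
than $g_{h+1}$, and is a period of $U_{h}$. By Proposition~\ref{prop:fw}, $\gcd(p,g_{h+1})$ is a period of $K_{h}$. It is a
multiple of $g_{h}$ smaller than $g_{h+1}$, which contradicts (L3).
\end{proof}

For $h<H$, let $\beta_{h}$ be the largest power of two not exceeding $\lambda_{h}/4$. We have
$g\leq\lambda_{H-1}/4\leq\lambda_{h}/4$ and $\lambda_{H}\leq\lambda_{h}$, so $\beta_{h}\geq B$. Let $y_{h}(s)$ be the
smallest multiple of $\beta_{h}$ larger than $s$. This value is the same for all starts in a $\beta_{h}$-block.

\begin{definition}
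A start $s$ is a \emph{candidate} if it passes level $h$ at $y_{h}(s)$ for every $h<H$ and, when $\lambda_{H}>0$, the string
$K_{H}$ occurs at position $s$ of $D_{v_{H}}(T)$.
\end{definition}

\begin{lemma}
\label{lem:candidates}
The candidates have the following properties.
\begin{enumerate}[(a)]
\item Every occurrence is a candidate.
\item Every $B$-block contains at most one candidate.
\item For every power of two $\beta\geq B$, there is a divisor $\gamma_{\beta}$ of $g$ that is a shift of
$P[0..m-\lambda_{H}-4\beta)$, such that any two candidates in the same $\beta$-block are congruent modulo $\gamma_{\beta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (L3), $s<y_{h}(s)\leq s+\lambda_{h}/4\leq s+\lambda_{h}-3g_{h+1}$. Thus (a) follows from
Propositions~\ref{prop:phase}(a) and~\ref{prop:diag}.

For (b), suppose that candidates $s<s'$ lie in one $B$-block. Then $y_{h}(s)=y_{h}(s')$ for every $h<H$. Applying
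Proposition~\ref{prop:phase}(b) repeatedly, we see that $g$ divides $s'-s$. Hence $g\leq s'-s<B$, and the definition of $B$
implies $B\leq\lambda_{H}/4$. Now $K_{H}$ occurs at both $s$ and $s'$, so $s'-s$ is a period of $K_{H}$. This contradicts
(L4).

For (c), take the smallest $h$ such that $h=H$ or $\lambda_{h}<4\beta$, and let $\gamma_{\beta}=g_{h}$. In both cases
$\lambda_{h}\leq\lambda_{H}+4\beta$, so by (L1), $g_{h}$ is a shift of the required prefix. For every $i<h$ we have
$\lambda_{i}\geq 4\beta$, and hence $\beta_{i}\geq\beta$. Two candidates from one $\beta$-block therefore pass each level
$i<h$ at the same position. By Proposition~\ref{prop:phase}(b), they are congruent modulo $g_{h}$.
\end{proof}

\begin{lemma}
\label{lem:filter}
All candidates can be found in $\Oh(1)$ time and $\Oh(m)$ work.
\end{lemma}
\begin{proof}
The occurrences of $K_{H}$ are found with Theorem~\ref{thm:exact}. For every $h<H$, we need one table per $\beta_{h}$-block.
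By \eqref{eq:B}, computing them takes $\sum_{h<H}\Oh(g_{h+1}m/\beta_{h})=\Oh(gm/B)=\Oh(m)$ work.

We cannot let every start consult $H$ tables, so we combine the tables once per $B$-block. All starts in such a block use the
same tables. Call a residue modulo $g_{h}$ \emph{admissible} if it passes levels $0,\ldots,h-1$ according to these tables.
By Proposition~\ref{prop:phase}(b), at most one residue modulo $g_{h}$ is admissible. Let $j$ be the largest index with
$g_{j}\leq\sqrt{g}$. We find the admissible residue modulo $g$ in three rounds, stopping early if a round finds nothing or
if $j=H$.
\begin{enumerate}
\item We test each of the at most $\sqrt{g}$ residues modulo $g_{j}$ against all levels below $j$.
\item We test each of the at most $g$ extensions of the result to a residue modulo $g_{j+1}$ against level $j$ only.
\item We test each of the $g/g_{j+1}<\sqrt{g}$ extensions of the result to a residue modulo $g$ against all levels.
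\end{enumerate}
This takes $\Oh(1)$ time and $\Oh(g+H\sqrt{g})=\Oh(B)$ work per block, because $H\leq\log g$. Afterwards, every start can
determine in constant time whether it is a candidate.
\end{proof}

We store the candidates in an array with one entry for each $B$-block.

\section{Verifying Candidates}
\label{sec:verify}
Let $\mu=m-\lambda_{H}$ and $Q=P[0..\mu)$. By (L1), $g$ is a shift of $Q$. The \emph{window} of a start $s$ is the interval
$[s,s+\mu)$. We say that $s$ \emph{satisfies} a pair $e$ of positions of $P$ if $\cmp_{T}(e+s)=\cmp_{P}(e)$.

An arc of $P$ with both endpoints in $Q$ is also an arc of $Q$. We call the remaining arcs of $P$ \emph{outer}, and note that
there are at most $2\lambda_{H}<16B$ of them. By Proposition~\ref{prop:arcs}, a start is an occurrence if and only if it
satisfies all outer arcs and all arcs of $Q$. Below, unless stated otherwise, arcs and $\prec$ refer to $Q$.

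\begin{definition}
A \emph{chain} is a maximal sequence of arcs $e_{0},e_{1},\ldots,e_{r-1}$ with $e_{i}=e_{0}+ig$. Its \emph{extent} is $rg$.
Its \emph{sign} is the value $\cmp_{Q}(e_{i})$, which does not depend on $i$.
\end{definition}

The chains partition the arcs. We extend the notation $e_{i}=e_{0}+ig$ to all integers $i$.

\begin{proposition}
\label{prop:fewchains}
There are at most $3g$ chains.
\end{proposition}
\begin{proof}
We count the arcs $(a,b)$ that are last in their chains. At most $2g$ arcs have an endpoint among the last $g$ positions of
$Q$. For any other such arc we have $a+g\prec b+g$, but this pair is not an arc, so $a+g\prec x\prec b+g$ for some position
$x$. If $x\geq g$, then $a\prec x-g\prec b$, which is impossible. Thus $x<g$.

If $(a,b)$ and $(a',b')$ are two different arcs of this kind, then without loss of generality $b\preceq a'$, and so
$b+g\preceq a'+g$. They therefore give different positions $x$, and there are at most $g$ of them.
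\end{proof}

Two candidates that are congruent modulo $g$ test a chain along the same progression in the text, so they can share the
comparisons. However, candidates in a $\beta$-block are only known to be congruent modulo $\gamma_{\beta}$. We will show that
translating a long chain by a multiple of $\gamma_{\beta}$ gives another chain, up to small changes at both ends.

For the next three statements, we fix a power of two $\beta\geq B$, and write $\gamma=\gamma_{\beta}$ and
$k=\lceil 4\beta/g\rceil+2$. Because $g<2\beta$, we have
\begin{equation}
\label{eq:k}
(k-1)g\geq 4\beta+g\qquad\text{and}\qquad kg<4\beta+3g<10\beta .
\end{equation}

\begin{proposition}
\label{prop:translate}
Let $X$ be a set of positions with $\max X-\min X\leq\mu-4\beta-g$. Let $\tau$ be a multiple of $\gamma$ such that both $X$
and $X+\tau$ lie in $[0,\mu)$. Then $\cmp_{Q}(a,b)=\cmp_{Q}(a+\tau,b+\tau)$ for all $a,b\in X$. In particular, $a\prec b$ if
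and only if $a+\tau\prec b+\tau$.
\end{proposition}
\begin{proof}
We move each of the sets $X$ and $X+\tau$ to the left by a multiple of $g$, so that its minimum falls in $[0,g)$. This
preserves all comparisons, as $g$ is a shift of $Q$. Both resulting sets lie in $[0,\mu-4\beta)$. They differ by a multiple
of $\gamma$, because $\gamma$ divides $g$. By Lemma~\ref{lem:candidates}(c), $\gamma$ is a shift of $Q[0..\mu-4\beta)$.
\end{proof}

\begin{lemma}
\label{lem:middle}
Let $e_{0},\ldots,e_{r-1}$ be a chain, and let $\rho$ be a multiple of $\gamma$ with $|\rho|<g$. Then, for every
$i\in[k,r-k)$, the pair $e_{i}+\rho$ is an arc and $\cmp_{Q}(e_{i}+\rho)=\cmp_{Q}(e_{i})$.
\end{lemma}
\begin{proof}
Assume that $\rho\neq 0$, and let $(a,b)=e_{i}+\rho$. Since $e_{i-k}$ and $e_{i+k}$ lie in $Q$, we have $g<\mu$, and both $a$
and $b$ lie in $[(k-1)g,\,\mu-1-(k-1)g]$. Take any position $x$ of $Q$ and let $X=\{a,b,x\}$. At least one extreme element
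of $X$ is $a$ or $b$, so by \eqref{eq:k},
\[ \max X-\min X\leq\mu-1-(k-1)g\leq\mu-4\beta-g . \]
Let $\tau_{0}\in(-g,0)$ be congruent to $-\rho$ modulo $g$. We set $\tau=\tau_{0}$ if $x+\tau_{0}\geq 0$, and
$\tau=\tau_{0}+g$ otherwise. In both cases, $\tau$ is a multiple of $\gamma$, the position $x+\tau$ lies in $Q$, and
$(a,b)+\tau$ is one of the arcs $e_{i-1},e_{i},e_{i+1}$. By Proposition~\ref{prop:translate}, $\cmp_{Q}(a,b)$ is the sign of
the chain, $a\prec b$, and $a\prec x\prec b$ does not hold. As $x$ was arbitrary, $(a,b)$ is an arc.
\end{proof}

\begin{lemma}
\label{lem:partner}
Let $e_{0},\ldots,e_{r-1}$ be a chain with extent in $[64\beta,128\beta)$, and let $\rho\in[0,g)$ be a multiple of $\gamma$.
Then the arcs $e_{i}+\rho$ for $i\in[k,r-k)$ belong to a single chain, which has the same sign and has extent in
$[32\beta,256\beta)$.
\end{lemma}
\begin{proof}
By \eqref{eq:k}, $r>4k$. By Lemma~\ref{lem:middle}, the pairs in question are consecutive arcs of one chain with the same
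sign. If that chain has $r'$ arcs, then $r'\geq r-2k$.

Now we apply Lemma~\ref{lem:middle} to the new chain and $-\rho$. All its arcs except the first $k$ and the last $k$ are
mapped to consecutive arcs of one chain. They include $e_{2k}+\rho$, because $e_{k}+\rho,\ldots,e_{3k}+\rho$ all belong to
the new chain. Their images thus include $e_{2k}$ and belong to the original chain, so $r\geq r'-2k$. We conclude that the
two extents differ by at most $2kg<20\beta$.
\end{proof}

We can now describe the verification. A chain is \emph{short} if its extent is less than $64B$. By
Proposition~\ref{prop:fewchains}, the short chains contain at most $3g\cdot 64B/g=192B$ arcs in total. For every power of two
$\beta\geq B$, let $G_{\beta}$ be the group of chains with extent in $[32\beta,256\beta)$. A chain belongs to at most three
groups, so
\begin{equation}
\label{eq:groups}
\sum_{\beta}|G_{\beta}|\leq 9g .
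\end{equation}
We reject candidates according to two rules, which are applied simultaneously.
\begin{enumerate}[label=(R\arabic*)]
\item A candidate is rejected if it does not satisfy some outer arc or some arc of a short chain.
\item Consider every $\beta$, every chain $e_{0},\ldots,e_{r-1}$ in $G_{\beta}$, and every $\beta$-block containing a
candidate. Let $s^{*}$ be the leftmost candidate in the block. We call the pairs $e_{i}+s^{*}$ for $i\in[-r,2r)$
\emph{probes}. A probe is \emph{bad} if it lies in $T$ and $\cmp_{T}(e_{i}+s^{*})$ differs from the sign of the chain. A
candidate in the block is rejected if both endpoints of one of these bad probes lie in its window.
\end{enumerate}

\begin{lemma}
\label{lem:correct}
A candidate is rejected if and only if it is not an occurrence.
\end{lemma}
\begin{proof}
Let $s$ be an occurrence. It is clearly not rejected by (R1). Consider a probe $e_{i}+s^{*}$ that lies in the window of $s$
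and was generated for a chain in $G_{\beta}$ and the $\beta$-block of $s$. Then
\[ \cmp_{T}(e_{i}+s^{*})=\cmp_{Q}(e_{0}+\tau),\qquad\text{where }\tau=ig+s^{*}-s . \]
By Lemma~\ref{lem:candidates}(c), $\tau$ is a multiple of $\gamma_{\beta}$. Both $e_{0}$ and $e_{r-1}$ lie in $Q$, so the
endpoints of $e_{0}$ are at distance at most $\mu-(r-1)g\leq\mu-32\beta+g\leq\mu-4\beta-g$. By
Proposition~\ref{prop:translate}, $\cmp_{Q}(e_{0}+\tau)=\cmp_{Q}(e_{0})$, and the probe is not bad.

Conversely, let $s$ be a candidate that is not an occurrence and is not rejected by (R1). Then $s$ does not satisfy some arc
$e_{i}$ of a chain $e_{0},\ldots,e_{r-1}$ that is not short. Choose the power of two $\beta\geq B$ with
$rg\in[64\beta,128\beta)$, and let $s^{*}$ be the leftmost candidate in the $\beta$-block of $s$. We write $s-s^{*}=ug+\rho$
with $\rho\in[0,g)$. Then $\rho$ is a multiple of $\gamma_{\beta}$, and $|u|g<\beta+g<3\beta$.

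By Lemma~\ref{lem:partner}, there is a chain $e'_{0},\ldots,e'_{r'-1}$ in $G_{\beta}$ with the same sign, and an integer $c$,
such that $e_{j}+\rho=e'_{j+c}$ for all $j$, and $j+c\in[0,r')$ for all $j\in[k,r-k)$. Hence $i+c\in[-k,r'+k)$, and
\[ e_{i}+s=e'_{i+c+u}+s^{*} . \]
Because $(k+|u|)g<13\beta<r'g$, the index $i+c+u$ lies in $[-r',2r')$. Thus $e_{i}+s$ is one of the probes generated for this
chain and block. It is bad and lies in the window of $s$, so $s$ is rejected by (R2).
\end{proof}

\begin{lemma}
\label{lem:cost}
Both rules can be applied in $\Oh(1)$ time and $\Oh(m)$ work.
\end{lemma}
\begin{proof}
Rule (R1) makes $\Oh(B)$ comparisons for each of the $\Oh(m/B)$ candidates.

For (R2), fix $\beta$ and a chain in $G_{\beta}$ with $r$ arcs. Note that $32\beta\leq rg\leq\mu+g\leq 2m$, so
$\beta\leq m$. The leftmost candidates of all $\beta$-blocks are found from the array of candidates with $\Oh(m/B)$ work.
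Each of the $\Oh(m/\beta)$ blocks has $3r=\Oh(\beta/g)$ probes, so evaluating all of them takes $\Oh(m/g)$ work.

Let $j=\lfloor r/2\rfloor$. The endpoints of $e_{j}$ are at distance at least $rg/2-g>\beta$ from both ends of $Q$. Hence the
probe $e_{j}+s^{*}$ lies in the window of every start in the block. For a fixed start, the indices of the probes that lie in
its window thus form an interval containing $j$. In every block, we find the last bad probe with index at most $j$ and the
first bad probe with index at least $j$. Each candidate then needs to inspect only these two probes.

Altogether, this takes $\Oh(1)$ time and $\Oh(m/g+m/B)=\Oh(m/g)$ work. We process all groups and all their chains in
parallel, and by \eqref{eq:groups} the total work is $\Oh(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the preprocessing, we construct a ladder with Lemma~\ref{lem:ladder} and preprocess the strings $U_{h}$ and $K_{H}$. We
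then find the arcs of $P$ and $Q$ by sorting, the chains and their lengths by pointer jumping, and the lists of arcs and
chains needed by (R1) and (R2) by prefix sums. This takes $\Oh(\log m)$ time and $\Oh(m\log m)$ work.

The search consists of Lemmas~\ref{lem:filter} and~\ref{lem:cost}, and it is correct by Lemmas~\ref{lem:candidates}(a)
and~\ref{lem:correct}. It remains to allocate the processors. The work bounds above charge for every block, whether or not it
contains a candidate. We can therefore reserve processors for all tasks in a piece with $m$ starts, and leave the unnecessary
ones idle. This assignment of $\Oh(m)$ processors depends only on the pattern. We compute it by prefix sums during the
preprocessing and use it for every piece of the text.
\end{proof}

\section{Other Equivalence Relations}
\label{sec:scer}
In this section, $\approx$ denotes an arbitrary SCER, and occurrences and shifts are defined with respect to it. A function
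$F$ on nonempty strings is a \emph{monotone encoding} if, for all $X$ and $Y$ of equal length:
\begin{enumerate}[label=(E\arabic*)]
\item $X\approx Y$ if and only if $F$ agrees on all corresponding nonempty prefixes of $X$ and $Y$;
\item if $F(X)=F(Y)$, then $F$ agrees on all corresponding nonempty suffixes of $X$ and $Y$.
\end{enumerate}
This is the notion of encoding from~\cite{J22}, with $F(X)$ being the last symbol of the code of $X$. For parameterized
matching, $F(X)$ is the distance from the last character of $X$ to its previous occurrence. For Cartesian tree matching, it
is the distance to the nearest earlier character that is not larger. In both cases $F(X)=0$ if there is no such character.
Once these distances are known for a whole string, $F$ can be evaluated on any fragment in constant time.

We redefine the diagonals by $D_{v}(S)[i]=F(S[i..i+v])$. By (E1) and (E2), Proposition~\ref{prop:diag} remains true. Apart
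from Step A and the neighbors computed for it, Section~\ref{sec:candidates} uses nothing about $\approx$ except this
proposition and constant-time access to the diagonals. We thus need a new Step A and a new verification.

Both rely on finding an extremum with threshold queries. The bound on the number of queries below is due to Gao et
al.~\cite{Gao}. We include a proof because we also need the running time.

\begin{proposition}
\label{prop:max}
Suppose that each of $k$ unknown integers $f\in[0,m]$ can be accessed by constant-time queries ``is $f\geq x$?''. Then one
processor can find their maximum, or their minimum, in $\Oh(k+\log m)$ time.
\end{proposition}
\begin{proof}
By symmetry, we consider the maximum. We write the numbers with $b=\Oh(\log m)$ bits. Two queries compare the first $|w|$ bits
of a number with a given bit string $w$. If they are equal, one more query reads the next bit.

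A phase starts with a collection of numbers that includes a maximum, all known to begin with some $w_{0}$, where $|w_{0}|<b$.
It maintains an extension $w$ of $w_{0}$, initially $w_{0}$ itself, and a stack of $|w|-|w_{0}|$ numbers. The $j$-th number
from the bottom begins with the first $|w_{0}|+j$ bits of $w$. To \emph{trim} by $f$, we repeatedly discard the top of the
stack and delete the last bit of $w$, as long as the first $|w|$ bits of $f$ exceed $w$. This discards only numbers smaller
than $f$, and it stops when the stack is empty at the latest.

For each number $f$ in turn, we first trim by $f$. Then, if $f$ begins with $w$ and $|w|<b$, we push $f$ and append its next
bit to $w$. Otherwise, the stack is nonempty and $f$ is at most its top, so we discard $f$. After this pass, we trim by every
number that is still on the stack. Now no remaining number exceeds $w$ on its first $|w|$ bits, and the top begins with $w$.
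The next phase receives the remaining numbers that begin with $w$. There is at least one of them, and at most $|w|-|w_{0}|$.

We stop when a phase ends with $|w|=b$. A phase takes time linear in the size of its collection. This size is $k$ for the first
phase, and the sizes of all later collections add up to at most $b$.
\end{proof}

\begin{lemma}
\label{lem:scerladder}
In $\Oh(\log^{2}m)$ time and $\Oh(m\log m)$ work, we can construct a ladder such that, for every $h$, all diagonals of $P$
longer than $\lambda_{h}$ have period $g_{h}$.
\end{lemma}
\begin{proof}
In Step A, with $d=g_{h}$, we let $v_{h}$ be the smallest $v$ such that $d$ is not a period of $D_{v}(P)$, or $v_{h}=m$ if
there is none. We set $\lambda_{h}=m-v_{h}$, and finish if this is $0$. This gives (L1), (L2), and the claimed property. The
values $\lambda_{h}$ do not increase, because a multiple of a period is a period.

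For $t\in[d,m)$, let $f_{t}$ be the smallest $v\in[0,t-d]$ with $F(P[t-v..t])\neq F(P[t-d-v..t-d])$, or $m$ if there is none.
Then $v_{h}=\min_{t}f_{t}$. By (E2), for $1\leq x\leq m$ we have $f_{t}\geq x$ exactly when these two values agree for
$v=\min(x-1,t-d)$. We apply Proposition~\ref{prop:max} in parallel to groups of $\lceil\log m\rceil$ numbers, and take the
minimum of the results. This costs $\Oh(\log m)$ time and $\Oh(m)$ work for each of the $\Oh(\log m)$ values of $h$. Step B
is unchanged.
\end{proof}

We use this ladder, with $g$ and $B$ as before. We now let $\mu=\max(0,m-8B)$ and $Q=P[0..\mu)$.

\begin{lemma}
\label{lem:consistent}
In $\Oh(\log m)$ time and $\Oh(m)$ work, we can compute a list of candidates $s_{1}<\ldots<s_{r}$ that includes all
occurrences, such that $s_{j}-s_{i}$ is a shift of $Q$ whenever $i<j$.
\end{lemma}
\begin{proof}
We find the candidates with Lemma~\ref{lem:filter}. We keep a candidate $s$ if, for every $h<H$, it passes level $h$ at every
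multiple of $B$ in $[s,s+\lambda_{h}-6B]$. As $3g_{h+1}<6B$, all occurrences are kept by Proposition~\ref{prop:phase}(a).

The tables for all levels and all multiples of $B$ in $[0,n]$ have total size $\Oh(gm/B)=\Oh(m)$. For every level and residue,
we compute prefix sums of the failures along the text. Each of the $\Oh(m/B)$ candidates is then tested with
$\Oh(H+1)=\Oh(B)$ work. Another prefix sum arranges the kept candidates into a list.

Consider kept candidates $s<s'$, and let $\delta=s'-s$. Take the smallest $h$ such that $h=H$ or $\lambda_{h}<\delta+7B$. Let
$y$ be the multiple of $B$ in $[s',s'+B)$. For every $i<h$ we have $y<s+\delta+B\leq s+\lambda_{i}-6B$, so both candidates
pass level $i$ at $y$. By Proposition~\ref{prop:phase}(b), $g_{h}$ divides $\delta$.

By the choice of $h$ and \eqref{eq:B}, $\lambda_{h}<\delta+8B$. A diagonal of $Q$ longer than $\delta$ is a prefix of a
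diagonal of $P$ longer than $\delta+8B$. By Lemma~\ref{lem:scerladder}, it has period $g_{h}$, and hence period $\delta$. The
other diagonals of $Q$ have period $\delta$ trivially, so $\delta$ is a shift of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scer}]
We preprocess the pattern with Lemma~\ref{lem:scerladder} and Theorem~\ref{thm:exact}, and begin the search with
Lemma~\ref{lem:consistent}. It is enough to decide for every $i$ whether $T[s_{i}..s_{i}+\mu)\approx Q$. Indeed, by (E1),
each of the $\Oh(m/B)$ candidates can then be extended to the whole pattern by comparing at most $8B$ further pairs of values
of $F$. We may therefore assume that $\mu>0$.

We say that index $i$ \emph{fails at} $t$ if $s_{i}\leq t<s_{i}+\mu$ and $F(T[s_{i}..t])\neq F(P[0..t-s_{i}])$. Suppose that
$s_{i}<s_{j}\leq t<s_{i}+\mu$ and $i$ does not fail at $t$. Using first (E2) and then the fact that $s_{j}-s_{i}$ is a shift
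of $Q$, we obtain
\[ F(T[s_{j}..t])=F(P[s_{j}-s_{i}..t-s_{i}])=F(P[0..t-s_{j}]) , \]
so $j$ does not fail at $t$ either. Consequently, the indices $i$ that fail at $t$ or have $s_{i}+\mu\leq t$ form an initial
segment $\{1,\ldots,f_{t}\}$, where $0\leq f_{t}\leq r\leq m$. We can test whether $f_{t}\geq i$ in constant time. By (E1),
\[ T[s_{i}..s_{i}+\mu)\approx Q\quad\Longleftrightarrow\quad\max\{f_{t}: t<s_{i}+\mu\}<i . \]

We split the positions of $T$ into groups of $\lceil\log m\rceil$ consecutive positions, and assign one processor to each
group. It finds the maximum of $f_{t}$ over its group with Proposition~\ref{prop:max}. After a prefix maxima computation,
it also knows the maximum over all earlier groups.

Each processor then handles the indices $i$ for which $s_{i}+\mu-1$ lies in its group. If there are any, they form an interval
$[i_{1},i_{2}]$ of length $\Oh(\log m)$. To decide them, it is enough to know the prefix maxima of $f_{t}$ clamped to
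$[i_{1}-1,i_{2}]$. The processor starts with the clamped maximum $M$ over the earlier groups, taken to be $i_{1}-1$ if there
are none, and scans its own group. At position $t$, it increments $M$ as long as $M<i_{2}$ and $f_{t}\geq M+1$. This takes
$\Oh(\log m)$ steps. There are $\Oh(m/\log m)$ processors, so the work is $\Oh(m)$ for each piece of the text.
\end{proof}

\section{Open Problems}
Theorem~\ref{thm:lower} does not apply when the pattern is given together with its sorted order, and it would be interesting
to reduce the work of the preprocessing to $\Oh(m)$ in that case. Another question is whether parameterized matching admits a
search in constant time and linear work on an already encoded text.

\begin{thebibliography}{99}

\bibitem{AAV}
N.~Alon, Y.~Azar, and U.~Vishkin.
Tight complexity bounds for parallel comparison sorting.
In \emph{FOCS}, pages 502--510, 1986.

\bibitem{ABF}
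A.~Amir, G.~Benson, and M.~Farach.
An alphabet independent approach to two-dimensional pattern matching.
\emph{SIAM J. Comput.}, 23(2), 1994.

\bibitem{Baker}
B.~S. Baker.
Parameterized pattern matching: Algorithms and applications.
\emph{J. Comput. Syst. Sci.}, 52(1), 1996.

\bibitem{BSV}
O.~Berkman, B.~Schieber, and U.~Vishkin.
Optimal doubly logarithmic parallel algorithms based on finding all nearest smaller values.
\emph{J. Algorithms}, 14(3), 1993.

\bibitem{BG90}
D.~Breslauer and Z.~Galil.
An optimal $O(\log\log n)$ time parallel string matching algorithm.
\emph{SIAM J. Comput.}, 19(6), 1990.

\bibitem{BG92}
D.~Breslauer and Z.~Galil.
A lower bound for parallel string matching.
\emph{SIAM J. Comput.}, 21(5), 1992.

\bibitem{CT}
T.~Chhabra and J.~Tarhio.
A filtration method for order-preserving matching.
\emph{Inf. Process. Lett.}, 116(2), 2016.

\bibitem{Cole}
R.~Cole.
Parallel merge sort.
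\emph{SIAM J. Comput.}, 17(4), 1988.

\bibitem{CGGPR}
M.~Crochemore, Z.~Galil, L.~G\c{a}sieniec, K.~Park, and W.~Rytter.
Constant-time randomized parallel string matching.
\emph{SIAM J. Comput.}, 26(4):950--960, 1997.

\bibitem{FRW}
F.~E. Fich, P.~Ragde, and A.~Wigderson.
Relations between concurrent-write models of parallel computation.
\emph{SIAM J. Comput.}, 17(3), 1988.

\bibitem{FW}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16(1), 1965.

\bibitem{Frid}
A.~E. Frid.
Fine and Wilf's theorem for permutations.
\emph{Sib. Elektron. Mat. Izv.}, 9, 2012.

\bibitem{Galil85}
Z.~Galil.
Optimal parallel algorithms for string matching.
\emph{Information and Control}, 67, 1985.

\bibitem{Galil95}
Z.~Galil.
A constant-time optimal parallel string-matching algorithm.
\emph{J. ACM}, 42(4), 1995.

\bibitem{Gao}
F.~Gao, L.~J. Guibas, D.~G. Kirkpatrick, W.~T. Laaser, and J.~B. Saxe.
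Finding extrema with unary predicates.
\emph{Algorithmica}, 9, 1993.

\bibitem{GGL}
P.~Gawrychowski, S.~Ghazawi, and G.~M. Landau.
Order-preserving squares in strings.
In \emph{CPM}, 2023. arXiv:2302.00724.

\bibitem{J20}
D.~Jargalsaikhan, D.~Hendrian, R.~Yoshinaka, and A.~Shinohara.
Parallel duel-and-sweep algorithm for the order-preserving pattern matching.
In \emph{SOFSEM}, pages 211--222, 2020.

\bibitem{J22}
D.~Jargalsaikhan, D.~Hendrian, R.~Yoshinaka, and A.~Shinohara.
Parallel algorithm for pattern matching problems under substring consistent equivalence relations.
In \emph{CPM}, 2022. Revised version: arXiv:2202.13284.

\bibitem{J24}
D.~Jargalsaikhan et al.
Serial and parallel algorithms for order-preserving pattern matching based on the duel-and-sweep paradigm.
\emph{Acta Informatica}, 61:415--444, 2024.

\bibitem{Kim}
J.~Kim, P.~Eades, R.~Fleischer, S.-H. Hong, C.~S. Iliopoulos, K.~Park, S.~J. Puglisi, and T.~Tokuyama.
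Order-preserving matching.
\emph{Theor. Comput. Sci.}, 525:68--79, 2014.

\bibitem{Kubica}
M.~Kubica, T.~Kulczy\'nski, J.~Radoszewski, W.~Rytter, and T.~Wale\'n.
A linear time algorithm for consecutive permutation pattern matching.
\emph{Inf. Process. Lett.}, 113(12):430--433, 2013.

\bibitem{Matsuoka}
Y.~Matsuoka, T.~Aoki, S.~Inenaga, H.~Bannai, and M.~Takeda.
Generalized pattern matching and periodicity under substring consistent equivalence relations.
\emph{Theor. Comput. Sci.}, 656, 2016.

\bibitem{Park}
S.~G. Park, A.~Amir, G.~M. Landau, and K.~Park.
Cartesian tree matching and indexing.
In \emph{CPM}, 2019. arXiv:1905.08974.

\bibitem{Vishkin85}
U.~Vishkin.
Optimal parallel pattern matching in strings.
\emph{Information and Control}, 67:91--113, 1985.

\bibitem{Vishkin91}
U.~Vishkin.
Deterministic sampling---a new technique for fast pattern matching.
\emph{SIAM J. Comput.}, 20(1), 1991.

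\end{thebibliography}
\end{document}
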